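\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\C}{\mathcal C}
\newcommand{\gb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\DeclareMathOperator{\Hull}{Hull}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Euclidean and Hermitian hulls of equivalent codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The hull of a linear code is its intersection with its dual, and a code with trivial hull is called LCD. Outside the smallest fields, every linear code becomes LCD after a suitable scaling of its coordinates. The hull-variation problem asks which other hull dimensions can be reached in this way. In this paper, we first solve this problem for almost all codes, uniformly in the field and in the dimension. More specifically, let $0\le h\le\min(k,n-k)$ and $n\to\infty$. For $q\ge3$, the proportion of $q^2$-ary $[n,k]$ codes equivalent to a code with Hermitian hull of dimension $h$ tends to $1$ if $(q-1)^{n-1}/q^{h^2}\to\infty$, and to $0$ if this ratio tends to $0$. A similar threshold holds in the Euclidean case for $q\ge4$. It determines the maximal hull dimension up to two consecutive values, and in general exactly, including for almost all MDS codes over very large fields. Secondly, we show that computing the maximal hull dimension of a given code is NP-hard over each of these fields.
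\end{abstract}

\section{Introduction}

The \emph{hull} of a linear code $\C$ is $\Hull(\C)=\C\cap\C^\perp$, where the dual is Euclidean or Hermitian. Codes with trivial hull are the LCD codes of Massey \cite{Mas92}, which Carlet and Guilley \cite{CG16} applied to protection against side-channel and fault injection attacks. Large hulls matter as well. Each dimension of the Hermitian hull saves one entangled pair in the associated entanglement-assisted quantum code \cite{GJG18}. The hull dimension also governs the cost of a reduction from permutation code equivalence to graph isomorphism \cite{BOS19}.

Multiplying the coordinates of a code by nonzero scalars preserves its parameters but may change its hull. Carlet, Mesnager, Tang and Qi \cite{CMTQ18} used this fact to construct Euclidean and Hermitian LCD MDS codes. It is natural to ask for the full reach of their method: \emph{which hull dimensions occur among the codes equivalent to a given one?} Chen \cite{Che23} called this the hull-variation problem. The closest earlier results are the following.

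(i) Dimension $0$ always occurs, for Euclidean hulls over $\F_q$ with $q\ge4$ and for Hermitian hulls over $\F_{q^2}$ with $q\ge3$ \cite{CMTQP18}.

(ii) Over these fields, a hull dimension can be lowered to any smaller value; see \cite{Che23,LEGL24}. Hence everything depends on the \emph{maximal hull dimension} $H(\C)$ in the equivalence class of $\C$.

(iii) The step from dimension $0$ to dimension $1$ is studied in \cite{Che23}, and the codes with $H(\C)=0$ in \cite{Rigid}.

(iv) For special generalized Reed--Solomon codes all dimensions occur \cite{LCC19}. For a general code, equivalence to a Hermitian self-orthogonal code is expressed by the puncture code of Rains \cite{Rai99}.

(v) Sendrier \cite{Sen97} found the distribution of the Euclidean hull dimension of a random code, without any scaling. Its mean is bounded.

Our aim is to determine $H(\C)$ for almost every code. We treat the two inner products together, with the following notation.
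\begin{center}
\begin{tabular}{l|c|c|c}
case & field size $Q$ & $\tau$ & $e(h)$\\ \hline
Euclidean, $q\ge4$ even & $q$ & $q-1$ & $h(h+1)/2$\\
Euclidean, $q\ge5$ odd & $q$ & $(q-1)/2$ & $h(h+1)/2$\\
Hermitian, $q\ge3$ & $q^2$ & $q-1$ & $h^2$
\end{tabular}
\end{center}
Over the remaining fields, scaling does not change the hull dimension. Theorem \ref{main} shows that the single quantity
\[
\mu_h=\tau^{n-1}q^{-e(h)}
\]
decides whether a dimension $h\le\min(k,n-k)$ occurs. It occurs for almost all $[n,k]$ codes when $\mu_h$ is large, and for almost none when $\mu_h$ is small. No relation between $q$, $k$ and $n$ is required. For example, when the rate stays away from $0$ and $1$, the maximal Hermitian hull dimension is almost always
\[
\Big\lfloor\sqrt{(n-1)\log_q(q-1)}\Big\rfloor,
\]
provided the square root stays away from the integers. Taking $h=k$ gives the threshold for equivalence to a self-orthogonal code. For individual codes, Theorem \ref{hard} shows that even this last property is NP-complete.

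Comparing $n$ free scalars with $e(h)$ equations is a finite field counterpart of Ledermann's parameter count in factor analysis \cite{Led37}. The nonexistence half of Theorem \ref{main} is a union bound on probabilities of the kind computed in \cite{Sen97}. The existence half needs more, because near the threshold each scaling succeeds with exponentially small probability and all scalings act on the same code. We prove that these rare events are asymptotically independent for scalings at distance at least $200\sqrt n$, and that closer pairs contribute negligibly. The second moment method then applies.

Section \ref{Pre} fixes notation and collects facts on random Gram matrices. Section \ref{Two} compares the hulls of one random code under two scalings. Section \ref{Exi} contains the main theorem and its consequences for MDS codes. Section \ref{Har} proves the hardness result.

\section{Preliminaries}\label{Pre}

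Throughout, we are in one of the three cases of the table, and $\F=\F_Q$. In particular, $Q\ge4$. Put $\overline x=x$ in the Euclidean case and $\overline x=x^q$ in the Hermitian case. Write $A^*$ for the conjugate transpose of $A$. The group
\[
T=\{a\overline a:a\in\F^\times\}\subseteq\F_q^\times
\]
has order $\tau\ge2$, and $0.43<\log_q\tau<1$. Two codes are \emph{equivalent} if they differ by a permutation and a scaling of coordinates.

There are $q^{e(w)}$ matrices $S=S^*$ of order $w$. Those whose kernel contains a given subspace of dimension $a$ number $q^{e(w-a)}$. We shall use
\begin{equation}\label{eid}
q^{e(a+b)}=q^{e(a)+e(b)}Q^{ab},\qquad q^{e(a)}\le Q^{a^2}.
\end{equation}
The number $\gb ka$ of $a$-dimensional subspaces of $\F^k$ satisfies
\begin{equation}\label{gauss}
Q^{a(k-a)}\le\gb ka\le2Q^{a(k-a)}\qquad(0\le a\le k).
\end{equation}
A union bound over row spaces shows that a uniform $u\times v$ matrix $X$ satisfies
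\begin{equation}\label{rank}
\Pr(\operatorname{rank}X\le r)\le2Q^{-(u-r)(v-r)}\qquad(0\le r\le\min(u,v)).
\end{equation}
In Sections \ref{Pre}--\ref{Exi}, all estimates assume that $n$ exceeds an absolute constant. The symbols $O(\cdot)$ and $o(\cdot)$ refer to $n\to\infty$ and are uniform in all other parameters, including $q$.

For $t\in T^n$, put $D_t=\diag(t)$ and $\langle x,y\rangle_t=\sum_it_ix_i\overline{y_i}$. For $t,t'\in T^n$, define
\[
\delta(t,t')=\min_{\lambda\in T}\#\{i:t'_i\ne\lambda t_i\}.
\]
The next proposition is known \cite{CMTQP18,Che23,LEGL24}. We recall its short proof.

\begin{proposition}\label{interval}
Let $G$ be a generator matrix of an $[n,k]$ code $\C$. The hull dimensions of the codes equivalent to $\C$ are the coranks of the matrices $GD_tG^*$ with $t\in T^n$. They form the set $\{0,1,\dots,H(\C)\}$. Moreover, $H(\C)=H(\C^\perp)\le\min(k,n-k)$.
\end{proposition}
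\begin{IEEEproof}
The hull dimension of $\C$ is the corank of $GG^*$. Permuting columns preserves this matrix, and multiplying column $i$ by $a_i$ turns it into $GD_tG^*$ with $t_i=a_i\overline{a_i}$.

By the Cauchy--Binet formula, $\det(GD_tG^*)$ is a nonzero multilinear polynomial in $t$. As $\tau\ge2$, it does not vanish on all of $T^n$, so corank $0$ occurs. Changing one $t_i$ changes the corank by at most one, so the coranks form an interval. Finally, a code and its dual have the same hull, and the duals of equivalent codes are equivalent.
\end{IEEEproof}

We need two facts on random Gram matrices. The first is a tail estimate.

\begin{lemma}\label{tail}
Let $m,b\ge1$. Let $y_1,\dots,y_m$ be independent uniform vectors in a space with a symmetric (resp.\ Hermitian) form of rank at least $m$. Their Gram matrix has corank at least $3b$ with probability at most $3m^bQ^{-b^2}$.
\end{lemma}
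\begin{IEEEproof}
Passing to a quotient, we may assume that the form is nondegenerate. Let $V_i$ be the span of $y_1,\dots,y_i$, and let $R_i=V_i\cap V_i^\perp$. The corank equals $(m-\dim V_m)+\dim R_m$. By (\ref{rank}), the first term is at least $b$ with probability at most $2Q^{-b^2}$.

We have $\dim R_{i+1}\le\dim R_i+1$, and an increase requires $y_{i+1}\perp R_i$. Given $y_1,\dots,y_i$, this has probability $Q^{-\dim R_i}$. If $\dim R_m\ge2b$, there are $b$ steps at which the dimension increases from a value at least $b$. Summing over the positions of these steps bounds the probability by $m^bQ^{-b^2}$.
\end{IEEEproof}

The second fact is that small Gram matrices are nearly uniform.

\begin{lemma}\label{equi}
Let $Y$ be a uniform $w\times N$ matrix with $w\le6\sqrt n$ and $N\ge n/2$. Let $t,t'\in T^N$, and let $S=S^*$ and $S'=S'^*$ have order $w$.

(i) $\Pr(YD_tY^*=S)=(1+O(Q^{-\sqrt n}))\,q^{-e(w)}$.

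(ii) If $\delta(t,t')\ge200\sqrt n$, then
\[
\Pr(YD_tY^*=S,\ YD_{t'}Y^*=S')=(1+O(Q^{-\sqrt n}))\,q^{-2e(w)}.
\]
\end{lemma}
\begin{IEEEproof}
Fix a nontrivial additive character $\psi$ of $\F_q$. The $\F_q$-linear functionals $\ell$ on the matrices $S=S^*$ correspond bijectively to the quadratic (resp.\ Hermitian) forms $P(v)=\ell(vv^*)$ on $\F^w$. Let $N(P)$ be the subspace of all $z$ such that $P(v+z)=P(v)$ for every $v$. Let $\rho(P)$ be its codimension. We claim that
\begin{equation}\label{gsum}
|\E_v\,\psi(P(v))|\le Q^{-\rho(P)/2}.
\end{equation}
The square of the left side equals $Q^{-w}\sum_{z\in R}\psi(P(z))$, where $R$ is the radical of $P(v+z)-P(v)-P(z)$. If $P$ vanishes on $R$, then $R=N(P)$ and (\ref{gsum}) holds. Otherwise we are in the Euclidean case with $q$ even. Then $P$ maps $R$ additively onto $\F_q$, and the sum is zero.

By Fourier inversion and the independence of the columns of $Y$, the relative error in (i) is at most
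\[
\sum_{P\ne0}\prod_i|\E_v\,\psi(t_iP(v))|.
\]
At most $Q^{sw}q^{e(s)}\le Q^{2sw}$ forms have $\rho(P)=s$. The error is therefore at most $\sum_{s\ge1}Q^{-s(N/2-2w)}$, which proves (i).

In (ii), the sum runs over pairs $(P,P')\ne(0,0)$, and column $i$ contributes the form $t_i(P+\lambda_iP')$, where $\lambda_i=t_i'/t_i$. Let $s\ge1$ be the codimension of $N(P)\cap N(P')$. At most $Q^{3sw}$ pairs have a given $s$. For $\lambda\ne\lambda'$,
\[
N(P+\lambda P')\cap N(P+\lambda'P')=N(P)\cap N(P').
\]
Hence $\rho(P+\lambda P')\ge s/2$ for all but at most one $\lambda$. This holds for at least $\delta=\delta(t,t')$ columns. By (\ref{gsum}), the relative error is at most $\sum_{s\ge1}Q^{-s(\delta/4-3w)}$, which proves (ii).
\end{IEEEproof}

\section{Hulls of a random code under two scalings}\label{Two}

In this section, $k\le n/2$ and $G$ is a uniform $k\times n$ matrix over $\F$. For $t\in T^n$ and $a\ge0$, put
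\[
K_t=\{u\in\F^k:uGD_tG^*=0\},\qquad d_t=\dim K_t,\qquad
m_a=\gb ka Q^{-a(k-a)}q^{-e(a)}.
\]
Thus $m_a=0$ for $a>k$, and $q^{-e(a)}\le m_a\le2q^{-e(a)}$ for $a\le k$. We begin with the joint moments for two distant scalings.

\begin{proposition}\label{moments}
Let $0\le a,b\le3\sqrt n$.

(i) If $\delta(t,t')\ge200\sqrt n$, then
$\E\big(\gb{d_t}{a}\gb{d_{t'}}{b}\big)=(1+O(Q^{-\sqrt n}))\,m_am_b$.

(ii) For every $t$, we have $\E\gb{d_t}{a}=(1+O(Q^{-\sqrt n}))\,m_a$. The expected number of $a$-dimensional subspaces $A\subseteq K_t$ with $\dim(AG)<a$ is $O(Q^{-\sqrt n})\,m_a$.
\end{proposition}
\begin{IEEEproof}
We may assume $a,b\le k$. Write $\delta=\delta(t,t')$. Fix subspaces $A,B\subseteq\F^k$ of dimensions $a,b$. Put $l=\dim(A\cap B)$, $W=A+B$ and $w=\dim W\le a+b$. After a change of basis, $W$ is spanned by the first $w$ unit vectors. Let $Y$ consist of the first $w$ rows of $G$, and let $\mathcal E$ be the event
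\[
AYD_tY^*=0\quad\text{and}\quad BYD_{t'}Y^*=0.
\]
By Lemma \ref{equi}, $\Pr(\mathcal E)=(1+O(Q^{-\sqrt n}))\pi$, where $\pi=q^{e(w-a)+e(w-b)-2e(w)}$.

Consider the linear map
\[
\varphi:A\oplus B\to\F^n,\qquad(u,v)\mapsto uYD_t+vYD_{t'}.
\]
We have $A\subseteq K_t$ and $B\subseteq K_{t'}$ if and only if $\mathcal E$ holds and the other $k-w$ rows of $G$ are orthogonal to the image of $\varphi$. Hence
\begin{equation}\label{AB}
\Pr(A\subseteq K_t,\ B\subseteq K_{t'})
=Q^{-(a+b)(k-w)}\,\E\big(1_{\mathcal E}\,Q^{(k-w)\dim\ker\varphi}\big).
\end{equation}
By (\ref{eid}), $\pi Q^{-(a+b)(k-w)}=m_am_b/(\gb ka\gb kb)$. To prove (i), it is therefore enough to show that the average over $(A,B)$ of
\[
R(A,B)=\pi^{-1}\sum_{j\ge1}Q^{jk}\Pr(\mathcal E,\ \dim\ker\varphi\ge j)
\]
is $O(Q^{-\sqrt n})$.

Fix a subspace $Z\subseteq A\oplus B$ of dimension $j\ge1$. There are at most $Q^{j(a+b)}$ choices. For $\lambda\in T$, put
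\[
z_\lambda=\dim\{(u,v)\in Z:u+\lambda v=0\}.
\]
Then $z_\lambda\le\min(j,l)$, and $z_\lambda+z_{\lambda'}\le j$ for $\lambda\ne\lambda'$. Let $z\ge z'$ be the two largest terms of the family $(z_\lambda)$, so that $z'\le j/2$.

The condition $Z\subseteq\ker\varphi$ imposes $j-z_{\lambda_i}$ independent linear equations on column $i$ of $Y$, where $\lambda_i=t'_i/t_i$. No value occurs more than $n-\delta$ times among the $\lambda_i$. So the total number of equations is at least $n(j-z)+\delta(z-z')$. Since $n-k\ge\delta/2$,
\[
jk-n(j-z)-\delta(z-z')\le kz-\tfrac{\delta}{2}(j-z')\le k\min(j,l)-\tfrac{j\delta}{4}.
\]
It follows that
\begin{equation}\label{Z}
Q^{jk}\Pr(Z\subseteq\ker\varphi)\le Q^{k\min(j,l)-j\delta/4}.
\end{equation}

Let $W_0\subseteq W$ be the sum of the two projections of $Z$, so $\dim W_0\le2j$. Choose a complement $W_1$ of $W_0$ in $W$. Let $w_1,a_1,b_1$ be the dimensions of $W_1$, $A\cap W_1$ and $B\cap W_1$. The event $Z\subseteq\ker\varphi$ depends only on the restriction of $u\mapsto uY$ to $W_0$, which is independent of the restriction to $W_1$. The event $\mathcal E$ forces $A\cap W_1$ and $B\cap W_1$ into the kernels of the respective Gram matrices on $W_1$. Lemma \ref{equi} now gives
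\begin{equation}\label{EZ}
\Pr(\mathcal E\mid Z\subseteq\ker\varphi)\le2q^{e(w_1-a_1)+e(w_1-b_1)-2e(w_1)}\le2\pi Q^{4jw}.
\end{equation}
Here we used $w_1-a_1\le w-a$, $w_1-b_1\le w-b$ and $q^{e(w)-e(w_1)}\le Q^{2jw}$. From (\ref{Z}) and (\ref{EZ}),
\[
R(A,B)\le2\sum_{j\ge1}Q^{5j(a+b)+k\min(j,l)-j\delta/4}.
\]

The proportion of pairs $(A,B)$ with $l\ge s$ is at most $\gb as\gb bs/\gb ks\le4Q^{s(a+b-k-s)}$. So the average of $Q^{k\min(j,l)}$ is at most
\[
4\sum_{s=0}^jQ^{s(a+b)-s^2}\le8Q^{j(a+b)}.
\]
The average of $R(A,B)$ is thus at most $16\sum_{j\ge1}Q^{-j(\delta/4-6(a+b))}$. Since $\delta/4-6(a+b)\ge14\sqrt n$, part (i) follows.

For (ii), take $b=0$ and any $t'$ with $\delta(t,t')\ge200\sqrt n$. Such a $t'$ exists because $\tau\ge2$. Now $\dim(AG)<a$ means $\ker\varphi\ne0$. The contribution of this event to (\ref{AB}) is part of the error just estimated.
\end{IEEEproof}

For the rest of the section, fix an integer $h\le k$ with
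\begin{equation}\label{range}
\sqrt n/3\le h\le\sqrt{2n}.
\end{equation}
Let $I_t$ be the indicator of the event $\dim K_t=\dim(K_tG)=h$.

\begin{lemma}\label{far}
There is a number $\sigma\ge\frac12q^{-e(h)}$, independent of $t$, such that $\E I_t=(1+o(1))\sigma$. If $\delta(t,t')\ge200\sqrt n$, then $\E(I_tI_{t'})\le(1+o(1))\sigma^2$.
\end{lemma}
\begin{IEEEproof}
We use truncated M\"obius inversion on subspaces. For $d\ge1$, the $Q$-Pascal rule gives
\[
\sum_{j=0}^J(-1)^jQ^{\binom j2}\gb dj=(-1)^JQ^{\binom{J+1}2}\gb{d-1}J.
\]
Put
\[
f_J(d)=\sum_{j=0}^J(-1)^jQ^{\binom j2}\gb{h+j}h\gb d{h+j}.
\]
For $d\ge h$ we have $\gb{h+j}h\gb d{h+j}=\gb dh\gb{d-h}j$, and $f_J(d)=0$ for $d<h$. Hence
\begin{equation}\label{bonf}
f_{J+1}(d)\le1_{d=h}\le f_J(d)\qquad(J\text{ even}).
\end{equation}
Let $\beta_j=Q^{\binom j2}\gb{h+j}hm_{h+j}$. In all three cases, $Q^{\binom j2}q^{-e(j)}=q^{-j}$. By (\ref{eid}) and (\ref{gauss}),
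\begin{equation}\label{beta}
\beta_j\le4q^{-j}q^{-e(h)}.
\end{equation}

Choose an even $J$ with $\sqrt n-2<J\le\sqrt n$, and set $\sigma=\sum_{j=0}^J(-1)^j\beta_j$. Then $h+J+1\le3\sqrt n$. Proposition \ref{moments}(ii), (\ref{bonf}) and (\ref{beta}) show that $\Pr(d_t=h)$ and $\E I_t$ both equal $\sigma+o(q^{-e(h)})$.

To bound $\sigma$ from below, use $f_1(d)\le1_{d=h}$. We have $\beta_0\ge q^{-e(h)}$ and
\[
\frac{\beta_1}{\beta_0}=\frac{Q^{k-h}-1}{q(Q-1)Q^{k-h-1}}<\frac{Q}{q(Q-1)}\le\frac38.
\]
Thus $\sigma\ge(5/8-o(1))q^{-e(h)}$.

Finally, $I_tI_{t'}\le f_J(d_t)f_J(d_{t'})$. For $\delta(t,t')\ge200\sqrt n$, Proposition \ref{moments}(i) gives
\[
\E\big(f_J(d_t)f_J(d_{t'})\big)=\sigma^2+O(Q^{-\sqrt n})\Big(\sum_j\beta_j\Big)^2=(1+o(1))\sigma^2.
\]
This proves the lemma.
\end{IEEEproof}

Nearby scalings are not independent. The next lemma shows that they rarely succeed together.

\begin{lemma}\label{near}
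Let $\delta=\delta(t,t')$ and $b=\lfloor h/6\rfloor$.

(i) If $1\le\delta\le h$, then $\E(I_tI_{t'})\le16\,q^{-e(h)}Q^{-h\delta/4}$.

(ii) If $h<\delta<200\sqrt n$, then $\E(I_tI_{t'})\le24\,q^{-e(h)}n^bQ^{-b^2}$.
\end{lemma}
\begin{IEEEproof}
Multiplying $t'$ by an element of $T$ does not change $K_{t'}$. So we may assume that $t$ and $t'$ differ exactly on a set $\Delta$ of size $\delta$. The diagonal matrix $D=\diag(t'_i-t_i)_{i\in\Delta}$ is nonsingular.

Choose a basis in each $h$-dimensional subspace $A\subseteq\F^k$. Let $Y_A$ be the corresponding $h\times n$ matrix with row space $AG$, and let $X_A$ be its restriction to $\Delta$. Let $\mathcal G_A$ be the event that $A\subseteq K_t$ and $Y_A$ has rank $h$. This event requires $Y_AD_tY_A^*=0$. If this equation holds and $Y_A$ has rank $h$, then $\mathcal G_A$ has conditional probability $Q^{-h(k-h)}$.

Now condition on $X_A$ and apply Lemma \ref{equi}(i) to the columns outside $\Delta$. For every set $\mathcal X$ of $h\times\delta$ matrices, we obtain
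\begin{equation}\label{restr}
\sum_A\Pr(\mathcal G_A,\ X_A\in\mathcal X)\le4q^{-e(h)}\Pr(X\in\mathcal X),
\end{equation}
where $X$ is a uniform $h\times\delta$ matrix. The same bound holds with $t'$ in place of $t$.

(i) Suppose $I_t=I_{t'}=1$. For $x\in K_tG$ and $y\in K_{t'}G$, we have $\langle x,y\rangle_t=\langle x,y\rangle_{t'}=0$. So the restrictions of $K_tG$ and $K_{t'}G$ to $\Delta$ are orthogonal for the nondegenerate form $D$. One of them has dimension at most $\delta/2$. By (\ref{rank}),
\[
\Pr(\operatorname{rank}X\le\delta/2)\le2Q^{-h\delta/4}.
\]
Applying (\ref{restr}) to $t$ and to $t'$ proves (i).

(ii) Condition on $\mathcal G_A$ and on $Y_A$. Then $Y_AD_{t'}Y_A^*=X_ADX_A^*$. Let $c$ be the corank of this matrix. After a change of basis, the other $k-h$ rows of $G$ are independent and uniform in
\[
V=\{y\in\F^n:\langle x,y\rangle_t=0\text{ for all }x\in AG\}.
\]
This space has dimension $n-h$ and contains $AG$.

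Choose a subspace $V_0\subseteq AG$ of dimension $h-c$ on which $\langle\,,\rangle_{t'}$ is nondegenerate. Write $V=V_0\oplus V_1$, an orthogonal sum for this form. The space $V_1$ has codimension at most $2h$ in $\F^n$, so the form has rank at least $n-4h\ge k$ on it. The components in $V_1$ of the other $k-h$ rows are independent and uniform. Let $c'$ be the corank of their Gram matrix. Then $GD_{t'}G^*$ has rank at least $(h-c)+(k-h-c')$, that is,
\[
d_{t'}\le c+c'.
\]
Therefore $I_{t'}=1$ forces $c\ge3b$ or $c'\ge3b$.

By Lemma \ref{tail}, the second alternative has conditional probability at most $3n^bQ^{-b^2}$. As $\delta>h$, the same lemma gives the same bound for the probability that $XDX^*$ has corank at least $3b$. Summing over $A$ and using (\ref{restr}) for each alternative proves (ii).
\end{IEEEproof}

\section{Existence of Euclidean and Hermitian hulls of given dimension}\label{Exi}

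We can now prove the main result. Recall that $\mu_h=\tau^{n-1}q^{-e(h)}$.

\begin{theorem}\label{main}
For every $\varepsilon>0$ there are constants $n_0$ and $M$ with the following property. Let $q$ be as in the table, let $n\ge n_0$, and let $0\le h\le\min(k,n-k)$. The proportion of $[n,k]$ codes over $\F_Q$ that are equivalent to a code with hull of dimension $h$ is

(i) at least $1-\varepsilon$ if $\mu_h\ge M$;

(ii) at most $\varepsilon$ if $\mu_h\le1/M$.
\end{theorem}
\begin{IEEEproof}
By Proposition \ref{interval}, the proportion in question is $\Pr(H(\C)\ge h)$ for a uniform code $\C$, and we may assume $k\le n/2$. A uniform $k\times n$ matrix $G$ has rank $k$ with probability $1-o(1)$. In that case its row space $\C$ is uniform and $H(\C)=\max_td_t$. Here $t$ may be restricted to the set $\mathcal T$ of the $\tau^{n-1}$ vectors of $T^n$ with $t_1=1$. Distinct elements $t,t'$ of $\mathcal T$ satisfy $\delta(t,t')\ge1$.

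We first prove (ii). If $h\le3\sqrt n$, Proposition \ref{moments}(ii) gives
\[
\Pr\Big(\max_td_t\ge h\Big)\le\sum_{t\in\mathcal T}\E\gb{d_t}h\le3\mu_h.
\]
If $h>3\sqrt n$, apply this bound to $h_1=\lfloor3\sqrt n\rfloor$, for which $\mu_{h_1}=o(1)$.

For (i), take $M\ge1$. Then $e(h)\le n-1$, so $h\le\sqrt{2n}$. Assume first that $h\ge\sqrt n/3$, so that (\ref{range}) holds. Put $U=\sum_{t\in\mathcal T}I_t$. By Lemma \ref{far},
\[
\E U=(1+o(1))\tau^{n-1}\sigma\ge\mu_h/3,
\]
and the pairs with $\delta(t,t')\ge200\sqrt n$ contribute at most $(1+o(1))(\E U)^2$ to $\E U^2$.

For fixed $t$, at most $(nq)^\delta$ elements $t'\in\mathcal T$ have $\delta(t,t')=\delta$. By Lemma \ref{near},
\[
\sum_{t':\,1\le\delta(t,t')<200\sqrt n}\E(I_tI_{t'})
\le q^{-e(h)}\Big(16\sum_{\delta\ge1}\big(nqQ^{-h/4}\big)^\delta+48(nq)^{200\sqrt n}n^bQ^{-b^2}\Big).
\]
The right side is $o(\sigma)$, because $h$ and $b$ have order $\sqrt n$ and $nq\le Q^{1+\log_2n}$. Adding the diagonal terms, we get
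\[
\E U^2\le(1+o(1))\big((\E U)^2+\E U\big).
\]
Chebyshev's inequality yields $\Pr(U=0)\le4/\mu_h+o(1)$. If $U>0$ and $G$ has rank $k$, then $H(\C)\ge h$. This proves (i) for $h\ge\sqrt n/3$.

Now let $h<\sqrt n/3$, and put $h_0=\lceil\sqrt n/3\rceil$. Since $e(h_0)\le(1/9+o(1))n$ and $\log_q\tau>0.43$, we have $\mu_{h_0}\to\infty$. If $k\ge h_0$, the previous case gives $H(\C)\ge h_0$ with probability $1-o(1)$.

If $k<h_0$, choose a uniform $[n,h_0]$ code $\C'$ and then a uniform $k$-dimensional subcode $\C$ of it. The code $\C$ is a uniform $[n,k]$ code. With probability $1-o(1)$, some scaling makes $\C'$ self-orthogonal. The same scaling makes $\C$ self-orthogonal, so $H(\C)=k\ge h$.
\end{IEEEproof}

Near the threshold, consecutive values of $\mu_h$ differ by a factor $q^{\Theta(\sqrt n)}$. The maximal hull dimension is therefore concentrated on one or two values.

\begin{corollary}\label{two}
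Let $x>0$ be the real solution of $e(x)=(n-1)\log_q\tau$. Let $m=\min(k,n-k)$, and fix $0<\eta<1/2$. A proportion $1-o(1)$ of the $[n,k]$ codes satisfy
\[
\min(m,\lfloor x-\eta\rfloor)\le H(\C)\le\min(m,\lfloor x+\eta\rfloor).
\]
In particular, almost all $[n,k]$ codes are equivalent to self-orthogonal codes if $k\le x-\eta$, and almost none are if $k\ge x+\eta$.
\end{corollary}
\begin{IEEEproof}
We have $\mu_h=q^{e(x)-e(h)}$, and $x$ has order $\sqrt n$. Hence $\mu_h\to\infty$ for $h\le x-\eta$ and $\mu_h\to0$ for $h\ge x+\eta$. Apply Theorem \ref{main} and the bound $H(\C)\le m$.
\end{IEEEproof}

Since Theorem \ref{main} is uniform in $q$, it applies to MDS codes over large fields.

\begin{corollary}\label{mds}
Let $n\to\infty$ and $q/2^n\to\infty$. Let $r$ be the largest integer with $e(r)\le n-1$, and suppose $e(r)\ne n-1$. For all but a vanishing proportion of the $[n,k]$ MDS codes over $\F_Q$, the hull dimensions in the equivalence class are exactly
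\[
0,1,\dots,\min(k,n-k,r).
\]
\end{corollary}
\begin{IEEEproof}
By (\ref{rank}), a uniform $k\times n$ matrix has a vanishing maximal minor with probability at most $2\binom nk/Q\to0$. So almost all codes are MDS. Moreover,
\[
\mu_r\ge q(\tau/q)^{n-1}\ge q\,2^{1-n}(1-1/q)^{n-1}\to\infty,\qquad\mu_{r+1}\le1/q\to0.
\]
Theorem \ref{main} and Proposition \ref{interval} finish the proof.
\end{IEEEproof}

\noindent\textbf{Remark.} Let a $q^2$-ary $[n,k]$ code with Hermitian hull of dimension $h$ provide the checks of an entanglement-assisted quantum code. This quantum code uses $k-h$ entangled pairs \cite{GJG18}. Scaling was proposed in \cite{LEGL24} as a way to vary that number. By Corollary \ref{two}, for almost every code of a fixed rate in $(0,1)$, the least number obtainable by scaling is
\[
k-\sqrt{n\log_q(q-1)}+O(1).
\]

\section{Hardness of the maximal hull dimension}\label{Har}

In this section $q$ is fixed. We show that $H(\C)$ cannot be computed in polynomial time for every code, unless $\mathrm P=\mathrm{NP}$.

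\begin{lemma}\label{csp}
It is NP-hard to decide whether a homogeneous linear system over $\F_q$ has a solution with all coordinates in $T$.
\end{lemma}
\begin{IEEEproof}
We reduce from two NP-complete problems \cite{GJ79}: $2$-colouring of $3$-uniform hypergraphs, and $\tau$-colouring of graphs for fixed $\tau\ge3$. Each vertex gets a variable in $T$, which is its colour.

If $\tau=2$, then $q\in\{3,5\}$ and $T=\{1,-1\}$. For $x,y,z\in T$, the sum $x+y+z$ lies in $T$ if and only if $x,y,z$ are not all equal. So an equation $x+y+z=w$ with a new variable $w$ encodes a hyperedge.

Let $\tau\ge3$. It suffices to encode $x\ne y$. If $T=\F_q^\times$, use $x-y=z$ with a new variable $z$. Otherwise $q\ge7$ is odd and $T$ is the group of squares. Fix a nonsquare $\nu$ and use $x-y=z-\nu w$ with new variables $z,w$. The right side is never zero. It takes every value $c\ne0$, because $a^2-\nu b^2=c$ has $q+1$ solutions, of which at most four satisfy $ab=0$.
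\end{IEEEproof}

\begin{lemma}\label{sums}
Every element of $\F_q$ is a sum of exactly $q$ elements of $T$.
\end{lemma}
\begin{IEEEproof}
The set $T\cup\{0\}$ is larger than every proper additive subgroup of $\F_q$, so $T$ generates $\F_q$ additively. The additive group generated by $T-T$ is nonzero and stable under multiplication by $T$. Hence it equals $\F_q$.

Let $T_j$ be the set of sums of $j$ elements of $T$. If $|T_{j+1}|=|T_j|$, then $T_j$ is invariant under translation by $T-T$, so $T_j=\F_q$. The sizes therefore increase strictly until they reach $q$.
\end{IEEEproof}

\begin{theorem}\label{hard}
In each case of the table, it is NP-complete to decide whether a code given by a generator matrix is equivalent to a self-orthogonal code. Consequently, computing $H(\C)$ is NP-hard.
\end{theorem}
\begin{IEEEproof}
A vector $t$ with $GD_tG^*=0$ is a certificate. For hardness, take a system
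\[
\sum_{i=1}^N\alpha_{ji}t_i=0\qquad(1\le j\le s)
\]
over $\F_q$. Let $u_0,\dots,u_s$ be the unit column vectors of $\F_q^{s+1}$. Let $G$ have the following columns:

(i) $u_0+\sum_j\alpha_{ji}u_j$ for $1\le i\le N$;

(ii) $q$ copies of $u_j+u_l$ for $1\le j<l\le s$;

(iii) $q$ copies of $u_j$ for $0\le j\le s$.

The matrix $G$ has full row rank and polynomial size, and its entries lie in $\F_q$. For $j\ge1$, the $(0,j)$ entry of $GD_tG^*$ is $\sum_{i=1}^N\alpha_{ji}t_i$. So if $GD_tG^*=0$, the system has a solution in $T^N$.

Conversely, start from such a solution. By Lemma \ref{sums}, the weights of the columns in (ii) can be chosen to cancel all entries $(j,l)$ with $1\le j<l\le s$. The weights of the columns in (iii) can then be chosen to cancel the diagonal. Thus $GD_tG^*=0$, and the theorem follows from Lemma \ref{csp}.
\end{IEEEproof}

\section{Concluding Remarks}

Scaling coordinates can remove the hull of any linear code over the fields considered here. We have determined how far it can enlarge the hull of a typical code. The answer has order $\min(k,n-k,\sqrt n)$ and is given by an explicit formula, up to two consecutive values. For a given code, the same question is NP-hard.

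The existence theorem has two limitations. It concerns almost all codes, so it does not cover the MDS codes over fields of polynomial size, which are rare among all codes. We have not proved that \emph{every} MDS code has maximal hull dimension at least a constant multiple of $\sqrt{\min(k,n-k)}$ when $k$ and $n-k$ are large. Also, the proof is not constructive. We do not know a polynomial-time algorithm that finds, for a random code of fixed rate, a scaling with hull dimension of order $\sqrt n$.

\end{document}
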